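\documentclass[12pt,reqno]{article}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\rev}{\overleftarrow}
\newcommand{\TP}{\mathrm{TP}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bg}{\mathbf{g}}
\DeclareMathOperator{\diag}{diag}
\numberwithin{equation}{section}

\title{Total positivity along chains of shifted rows\\ of combinatorial triangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Fu and Ruan proved that a triangle with a totally positive left production matrix is totally positive, has a totally positive reversal, and has real-rooted row polynomials. We weaken the hypothesis to the existence of what we call a totally positive ladder. We strengthen the conclusion to total positivity along every chain of shifted rows, which covers all arrangements of shifted rows that can be totally positive. The result holds coefficientwise and for each order of total positivity. Its converse fails in general, but holds for a large class of three-term recurrences, where we obtain an explicit necessary and sufficient condition. Applications include the Narayana and Hoggatt triangles and the Bernstein coefficients of arbitrary orthogonal polynomials on an interval. We also determine which generalized Eulerian triangles are totally positive along chains.
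\end{abstract}

\section{Introduction}

A matrix is \emph{totally positive} (TP) if none of its minors is negative, and $\TP_r$ if this holds for the minors of order at most $r$ \cite{Kar}. We also write $\TP_\infty$ for TP. These notions make sense over any partially ordered commutative ring, that is, one with a set of nonnegative elements containing $0$ and $1$ and closed under sums and products. The main example is a polynomial ring ordered coefficientwise.

By a \emph{triangle} we mean an infinite lower triangular matrix $A=[a_{n,k}]_{n,k\ge0}$. Its \emph{row polynomials} are $p_n(x)=\sum_k a_{n,k}x^k$, and its \emph{reversal} is $\rev A=[a_{n,n-k}]_{n,k\ge0}$. A lower triangular matrix $Q$ is a \emph{left production matrix} of $A$ if $A=Q(1\oplus A)$. Mao, Mu and Wang \cite{MMW} showed that a Riordan array is TP when $Q$ is. A planar network construction recently gave much more.

\begin{thm}[Chen, Fu and Ruan {\cite[Theorem 1.3]{CFR}}]\label{thm-CFR}
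If a real triangle $A$ has a TP left production matrix, then $A$ and $\rev A$ are TP and every $p_n$ is real-rooted.
\end{thm}

The hypothesis excludes some familiar examples. The Narayana triangle and its left production matrix are
\[
\begin{bmatrix}
1\\ 1&1\\ 1&3&1\\ 1&6&6&1\\ 1&10&20&10&1\\ \vdots&&&&&\ddots
\end{bmatrix}
\quad\text{and}\quad
\begin{bmatrix}
1\\ 1&1\\ 1&2&1\\ 1&2&3&1\\ 1&3&2&4&1\\ \vdots&&&&&\ddots
\end{bmatrix}.
\]
The first is TP \cite{WY} and is its own reversal, while the second has the minor $2\cdot2-3\cdot3<0$.

The conclusion also leaves room for improvement. A polynomial with nonnegative coefficients is real-rooted if and only if the Toeplitz matrix of its coefficients is TP \cite{ASW}. So all three assertions of Theorem~\ref{thm-CFR} concern matrices whose rows are shifted rows of $A$.

\begin{prob}
Which matrices made of shifted rows of $A$ can be totally positive, and under which conditions are they all so?
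\end{prob}

A \emph{list} is a finite column vector of polynomials in $x$. We write lists horizontally and concatenate them with commas. A list is $\TP_r$ if its coefficient matrix is. A \emph{chain} is a sequence of integer intervals $[i_1,j_1],\dots,[i_m,j_m]$ with $0\le i_l\le j_l$ and
\[
i_1\le\dots\le i_m,\qquad j_1\le\dots\le j_m .
\]
We call $A$ \emph{chain-$\TP_r$} if for every chain the list
\begin{equation}\label{eq-chain}
\bigl(x^{i_1}p_{j_1-i_1},\ x^{i_2}p_{j_2-i_2},\ \dots,\ x^{i_m}p_{j_m-i_m}\bigr)
\end{equation}
is $\TP_r$. Keeping $i$, $j$ or $j-i$ constant gives, in essence, $A$, $\rev A$ or the Toeplitz matrix of a row. If $A$ has positive entries, then \eqref{eq-chain} is never TP unless the intervals form a chain (Proposition~\ref{prop-sharp}).

With $r$ fixed, write $\ff\preceq\bg$ if $\ff=T\bg$ for some $\TP_r$ matrix $T$ whose entries do not involve $x$. A \emph{$\TP_r$ ladder} for $A$ is a sequence of lists $\bb_0,\bb_1,\dots$, of any lengths, such that $\bb_n$ has last entry $p_n$ and
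\begin{equation}\label{eq-ladder}
\bb_n\preceq(1,\,x\bb_{n-1})\quad(n\ge0),\qquad \bb_{n-1}\preceq\bb_n\quad(n\ge1).
\end{equation}
Here $\bb_{-1}$ is empty.

\begin{thm}\label{thm-main}
Let $A$ be a triangle over a partially ordered commutative ring, and let $1\le r\le\infty$. If $A$ or $\rev A$ has a $\TP_r$ ladder, then $A$ is chain-$\TP_r$. In particular,
\begin{enumerate}[\rm(1)]
\item $A$, $\rev A$ and the Toeplitz matrix of each row of $A$ are $\TP_r$;
\item if $A$ is real and $r=\infty$, then every $p_n$ is real-rooted, and $p_n$ interlaces $p_{n+1}$ whenever both are nonzero.
\end{enumerate}
\end{thm}

The choice $\bb_n=(p_0,\dots,p_n)$ already improves Theorem~\ref{thm-CFR}.

\begin{cor}\label{cor-Q}
A triangle over a partially ordered commutative ring that has a $\TP_r$ left production matrix is chain-$\TP_r$.
\end{cor}

Other ladders reach the Narayana triangle and many more. One might hope that they reach every chain-TP triangle, but they do not.

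\begin{thm}\label{thm-converse}
There is a chain-TP triangle of positive integers such that neither it nor its reversal has a TP ladder.
\end{thm}

Thus we do not obtain a criterion that is necessary and sufficient for all triangles. We do obtain one in two important families. The first consists of three-term recurrences of the type $R_{II}$ studied by Ismail and Masson \cite{IM}.

\begin{thm}\label{thm-three}
Let $A$ be a real triangle with $p_0=1$ and $a_{n,0}a_{n,n}\ne0$ for all $n$. Suppose that
\[
p_{n+1}=\ell_np_n-c_nq\,p_{n-1}\qquad(n\ge1),
\]
where $\deg\ell_n\le1$, $c_n>0$, and $q$ is a polynomial of degree at most two that is positive on $(-\infty,0)$. The following are equivalent:
\begin{enumerate}[\rm(a)]
\item $A$ has a TP ladder;
\item $A$ is chain-TP;
\item $a_{n,0}>0$ and $a_{n,n}>0$ for all $n$, and $q$ has no nonreal zero.
\end{enumerate}
\end{thm}

The second is the family $T(a,c,d,e)$ of Chen, Deb, Dyachenko, Gilmore and Sokal \cite{CDD}, defined by $T(0,k)=\delta_{0k}$ and
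\begin{equation}\label{eq-T}
T(n,k)=[a(n-k)+c]\,T(n-1,k-1)+(dk+e)\,T(n-1,k).
\end{equation}
They proved that $T(a,c,0,e)$ is coefficientwise TP.

\begin{thm}\label{thm-Euler}
\begin{enumerate}[\rm(1)]
\item The triangles $T(0,c,d,e)$ and $T(a,c,0,e)$ are coefficientwise chain-TP.
\item For real $a,d\ge0$ and $c,e>0$, the triangle $T(a,c,d,e)$ is chain-TP if and only if $ad=0$.
\end{enumerate}
\end{thm}

In particular, the Eulerian triangle $T(1,1,1,1)$ has no TP ladder. This does not decide Brenti's conjecture \cite[Conjecture 6.10]{Bre} that it is TP, for which see Mao \cite{Mao}. It shows that no choice of ladder can prove the conjecture.

Related work of Br\"and\'en and Saud Maia Leite \cite{BS} derives real-rootedness and interlacing from the total positivity of a unitriangular matrix, also by attaching a list of polynomials to each row. The chains that alternate between two consecutive rows give Hurwitz matrices, whose total positivity is classical; see \cite{Hol}.

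Section 2 collects the tools on lists. Section 3 proves Theorem~\ref{thm-main}, Corollary~\ref{cor-Q} and Theorem~\ref{thm-converse}. The remaining sections treat three-term recurrences (Section 4), hypergeometric triangles (Section 5) and generalized Eulerian triangles (Section 6).

\section{Lists and total positivity}

We use the following standard facts.

\begin{lem}\label{lem-basic}
\begin{enumerate}[\rm(1)]
\item Products, submatrices and direct sums of $\TP_r$ matrices are $\TP_r$.
\item Appending the last row $(0,\dots,0,1)$ to a finite $\TP_r$ matrix gives a $\TP_r$ matrix.
\item A bidiagonal matrix with nonnegative entries is TP. So is the inverse of a lower bidiagonal matrix with nonpositive subdiagonal, if its diagonal consists of ones or of positive real numbers.
\end{enumerate}
\end{lem}

\begin{proof}
For products, apply the Cauchy--Binet formula. A minor of a direct sum is zero or a product of minors of the summands. In (2), a minor using the new row is $0$, $1$ or a minor of the old matrix. A minor of a bidiagonal matrix is zero or a product of entries. The inverse in (3) is a product of a positive diagonal matrix and bidiagonal matrices $I+zE_{i+1,i}$ with $z\ge0$.
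\end{proof}

Hence $\preceq$ is transitive. It is preserved when both lists are multiplied by $x$ or receive the same new entries at either end. If $\ff\preceq\bg$ and $\bg$ is $\TP_r$, then so is $\ff$. The next lemma is the usual production matrix argument, as in \cite{MMW}, with a different matrix allowed at each step.

\begin{lem}\label{lem-path}
Let $\ff_1\preceq\ff_2\preceq\dots\preceq\ff_m$, and let $v_l$ be the last entry of $\ff_l$. Then
\[
(\ff_1,v_2,\dots,v_m)\preceq\ff_m .
\]
\end{lem}

\begin{proof}
Lemma~\ref{lem-basic}(2) gives $(\ff_1,v_2)\preceq\ff_2$. Hence $(\ff_1,v_2,\dots,v_m)\preceq(\ff_2,v_3,\dots,v_m)$, and we use induction on $m$.
\end{proof}

\begin{lem}\label{lem-sym}
A triangle is chain-$\TP_r$ if and only if its reversal is. For real triangles the property is unchanged when $a_{n,k}$ is replaced by $\rho_n\sigma^ka_{n,k}$ with $\rho_n,\sigma>0$.
\end{lem}

\begin{proof}
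Take a chain inside $[0,M]$. The intervals $[M-j_l,M-i_l]$, read backwards, also form a chain. The coefficient matrix of the first chain for $\rev A$ arises from that of the second for $A$ by reversing the order of the rows and of the columns $0,\dots,M$. This preserves the signs of all minors. The rescaling multiplies the rows and columns of every such coefficient matrix by positive numbers.
\end{proof}

\section{Proofs of the main results}

We first prove the criterion, then discuss its sharpness, and then disprove its converse.

\begin{proof}[Proof of Theorem~\ref{thm-main}]
By Lemma~\ref{lem-sym} we may assume that $A$ itself has a $\TP_r$ ladder. For $0\le i\le j+1$ put
\begin{equation}\label{eq-fij}
\ff_{i,j}=(1,x,\dots,x^{i-1},\,x^i\bb_{j-i}).
\end{equation}
For $i\le j$ the last entry of $\ff_{i,j}$ is $x^ip_{j-i}$, and the two relations in \eqref{eq-ladder} give
\[
\ff_{i,j}\preceq\ff_{i+1,j},\qquad \ff_{i,j}\preceq\ff_{i,j+1}.
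\]
The coefficient matrix of $\ff_{j+1,j}=(1,x,\dots,x^j)$ is the identity, so every $\ff_{i,j}$ is $\TP_r$.

Given a chain, we pass from each interval to the next by raising first $j$ and then $i$. This shows that $\ff_{i_1,j_1}\preceq\dots\preceq\ff_{i_m,j_m}$. By Lemma~\ref{lem-path}, the list \eqref{eq-chain} is a sublist of a $\TP_r$ list. So $A$ is chain-$\TP_r$.

(1) The chains $[0,0],[0,1],\dots$ and $[0,n],[1,n+1],\dots$ give $A$ and the transposed Toeplitz matrix of row $n$. Lemma~\ref{lem-sym} then gives $\rev A$.

(2) The chain $[0,n],[0,n+1],[1,n+1],[1,n+2],\dots$ gives the rows $p_n,p_{n+1},xp_n,xp_{n+1},\dots$. Let $\lambda,\mu\ge0$. Combining adjacent rows shows that $\lambda p_n+\mu p_{n+1}$ and $\lambda xp_n+\mu p_{n+1}$ have TP Toeplitz matrices, so they are real-rooted by \cite{ASW}. For nonzero polynomials with nonnegative coefficients, the real-rootedness of all these combinations is equivalent to $p_n$ interlacing $p_{n+1}$; see \cite[Section 2]{SV}.
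\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor-Q}]
Take $\bb_n=(p_0,\dots,p_n)$. The identity $A=Q(1\oplus A)$ says that $\bb_n=Q_n(1,x\bb_{n-1})$, where $Q_n$ is the leading principal submatrix of order $n+1$. The list $\bb_{n-1}$ is obtained from $\bb_n$ by deleting an entry.
\end{proof}

The first part of the next proposition shows that no further arrangement of shifted rows can be added to Theorem~\ref{thm-main}. The second shows that a hypothesis weaker than that of Theorem~\ref{thm-CFR} cannot be a condition on $Q$ that survives rescaling its columns.

\begin{prop}\label{prop-sharp}
\begin{enumerate}[\rm(1)]
\item Let $a_{n,k}>0$ for $0\le k\le n$. If $(x^ip_{j-i},\,x^{i'}p_{j'-i'})$ is TP, then $i\le i'$ and $j\le j'$.
\item Let $Q$ be real and lower triangular with positive diagonal. Then $Q$ is TP if and only if, for every positive diagonal matrix $D$, the triangle with left production matrix $QD$ is TP.
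\end{enumerate}
\end{prop}

\begin{proof}
(1) If $i'<i$ or $j'<j$, then $i'<j$ and the minor in columns $i',j$ is negative.

(2) One direction follows from Corollary~\ref{cor-Q}. For the other, take $D=\diag(1,\varepsilon,\varepsilon^2,\dots)$. Then $a_{n,0}=Q_{n,0}$ and $a_{n,k}=\sum_{m=k}^nQ_{n,m}\varepsilon^ma_{m-1,k-1}$. Induction on $k$ gives
\[
a_{n,k}=\varepsilon^{k(k+1)/2}\Bigl(Q_{n,k}\prod_{l<k}Q_{l,l}+O(\varepsilon)\Bigr).
\]
Rescale the columns and let $\varepsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-converse}]
For $\delta\in\{1,2\}$ put $g_\delta=1+(6-\delta)x+x^2$. Define $A$ by
\begin{gather*}
p_0=1,\qquad p_1=1+x,\qquad p_2=g_1,\qquad p_3=1+7x+7x^2+x^3,\\
p_4=(1+x)p_3+xg_2,\qquad p_n=(1+x)p_{n-1}\quad(n\ge5).
\end{gather*}
The rows are palindromic, so $A=\rev A$.

\emph{Step 1: $A$ is chain-TP.}
Repeating a row preserves total positivity. So it suffices to treat \emph{paths}, meaning chains from $[0,0]$ to $[M,M]$ in which each step raises one endpoint by one. Call $j-i$ the \emph{level} of $[i,j]$.

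If a member $[i,j]$ of maximal level has level at least $5$, then its polynomial is the sum of those of its two neighbours. It is then enough to treat the path with $[i,j]$ replaced by $[i+1,j-1]$. Thus we may assume that all levels are at most $4$.

An entry $x^ip_4$ is the sum of its two neighbours and $x^{i+1}g_2$. Adding a row to an adjacent row preserves total positivity, so we may replace this entry by $x^{i+1}g_2$, which we place at $[i+1,i+3]$. We now have a path with levels at most $3$. Each member of level $2$ carries a shift of some $g_\delta$, and we call $\delta$ its \emph{type}. Type $2$ occurs only between two members of level $3$.

Attach to each member $[i,j]$ the list $(1,x,\dots,x^{i-1},x^i\bc)$, with $\bc$ chosen as follows.
\begin{itemize}
\item At levels $0$ and $1$, let $\bc=(1)$ and $\bc=(1,1+x)$.
\item At level $2$ and type $\delta$, let $\bc=(1,\delta'+\delta x,g_\delta)$. Here $\delta'$ is the type of the member two steps earlier if the predecessor has level $3$, and $\delta'=1$ otherwise.
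\item At level $3$, let $\bc$ be the list $\bc$ of the predecessor followed by $p_3$.
\end{itemize}
The last attached list is $(1,x,\dots,x^M)$. By Lemma~\ref{lem-path}, it suffices to show that each attached list is $\preceq$ the next.

When the level rises, the earlier list is the later one with its last entry deleted. When the level falls, we need $\bc\preceq(1,x\bc^+)$, where $\bc^+$ belongs to the later member. For falls from levels $1$, $2$ and $3$ we have $\bc=T(1,x\bc^+)$ with $T$ equal to
\[
\begin{bmatrix}1&0\\1&1\end{bmatrix},\qquad
\begin{bmatrix}1&0&0\\\delta'&1&0\\1&4&1\end{bmatrix},\qquad
\begin{bmatrix}1&0&0&0\\\delta''&\delta'&0&0\\1&\beta&1/\delta&0\\1&\beta&1+1/\delta&1\end{bmatrix},
\]
respectively. In the last case $\bc=(1,\delta''+\delta'x,g_{\delta'},p_3)$, $\bc^+=(1,\delta'+\delta x,g_\delta)$ and $\beta=6-\delta'-\delta'/\delta$.

We reduce these matrices as in Routh's algorithm \cite{Hol}. In the second, subtract $1/\delta'$ times row 2 from row 3. In the third, subtract row 3 from row 4, and then $1/\delta''$ times row 2 from row 3. The results are bidiagonal, and they are nonnegative because $4\ge1/\delta'$ and $\delta'(1+1/\delta+1/\delta'')\le6$. Undoing the subtractions shows that all three matrices are TP.

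\emph{Step 2: $A$ has no TP ladder.}
Suppose that $(\bb_n)$ is one, and define $\ff_{i,j}$ by \eqref{eq-fij}. Since $p_2$ is a nonnegative combination of the entries of $\bb_3$, there is a last entry $f$ of $\bb_3$ that is not a constant multiple of $p_3$. Write
\[
f=u+vx+wx^2+\kappa p_3,\qquad (u,v,w)\ne(0,0,0).
\]
The minor of $(f,p_3)$ in columns $0,3$ equals $u$, so $u\ge0$.

Write $\det$ for the determinant of the coefficient matrix of $m$ polynomials of degree less than $m$. Direct calculation gives
\begin{align*}
\Delta_1&=\det(f,p_3,p_4,xp_3,x^2p_2)=9u-2v+w,\\
\Delta_2&=\det(p_2,p_3,p_4,xf,xp_3)=2u-v+2w,\\
\Delta_3&=\det(p_2,f,p_3,xp_2)=-4u+v-w.
\end{align*}
We claim that all three are nonnegative.

By Lemma~\ref{lem-path} the list $(\bb_3,p_4,xp_3,x^2p_2)$ is TP, so $\Delta_1\ge0$.

The same lemma gives $(p_2,p_3,p_4)\preceq\ff_{1,4}=(1,x\bb_3)$. By the Cauchy--Binet formula, $\Delta_2$ is a nonnegative combination of determinants $\det(h_1,h_2,h_3,xf,xp_3)$, where $(h_1,h_2,h_3)$ is a sublist of $\ff_{1,4}$. By the choice of $f$, each of these is zero or a minor of $\ff_{1,4}$. So $\Delta_2\ge0$.

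Likewise, $\Delta_3$ is a nonnegative combination of determinants $\det(h,f,p_3,xp_2)$ with $h$ in $\bb_3$. Each is zero or a minor of the TP list $(\bb_3,xp_2)$. So $\Delta_3\ge0$.

However, $u+\Delta_1+\Delta_2+3\Delta_3=0$. All four terms therefore vanish, which forces $u=v=w=0$, a contradiction.
\end{proof}

\section{Three-term recurrences}

In the sufficient condition of Theorem~\ref{thm-three}, the quadratic may change with $n$.

\begin{prop}\label{prop-three}
Let $A$ be a real triangle with $p_0=1$ and $a_{n,0},a_{n,n}>0$ for all $n$. Suppose that
\[
p_{n+1}=\ell_np_n-(\alpha_n-\beta_nx)(\gamma_n-\delta_nx)\,p_{n-1}\qquad(n\ge1),
\]
where $\deg\ell_n\le1$ and $\alpha_n,\beta_n,\gamma_n,\delta_n\ge0$. Then $A$ has a TP ladder.
\end{prop}

\begin{proof}
Comparing constant and leading coefficients, we can write uniquely
\begin{equation}\label{eq-g}
p_{n+1}=(s_n+t_nx)p_n+xg_n,\qquad \deg g_n\le n-1.
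\end{equation}
Here $s_n,t_n>0$ and $g_0=0$.

Fix $n\ge0$ and omit the index $n+1$ from $\alpha,\beta,\gamma,\delta$. We may assume that $(\alpha,\beta)\ne(0,0)$, since a zero product can be represented with $\gamma=\delta=0$. After moving a positive constant from one linear factor to the other, we have $\alpha=(1-\theta)s_n$ and $\beta=\theta t_n$ for some $\theta\in[0,1]$. Define
\begin{equation}\label{eq-uv}
u_n=s_np_n+\theta xg_n,\qquad v_n=(1-\theta)g_n+t_np_n .
\end{equation}
Both have degree at most $n$, and
\begin{equation}\label{eq-p}
p_{n+1}=u_n+xv_n .
\end{equation}
Moreover,
\[
(\alpha-\beta x)p_n=u_n-\theta p_{n+1}=(1-\theta)p_{n+1}-xv_n .
\]
Substitute the first expression in the term with $\delta x$ and the second in the term with $\gamma$. The recurrence becomes
\[
p_{n+2}=\bigl(\ell_{n+1}-\gamma(1-\theta)-\delta\theta x\bigr)p_{n+1}+x(\gamma v_n+\delta u_n).
\]
By the uniqueness in \eqref{eq-g},
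\begin{equation}\label{eq-gnext}
g_{n+1}=\gamma v_n+\delta u_n .
\end{equation}

Put $(e_0,e_1,\dots)=(p_0,u_0,p_1,u_1,\dots)$ and $(o_0,o_1,\dots)=(g_0,v_0,g_1,v_1,\dots)$. By \eqref{eq-uv}--\eqref{eq-gnext}, each $e_{m+1}$ is a nonnegative combination of $e_m$ and $xo_m$, and each $o_{m+1}$ is a nonnegative combination of $o_m$ and $e_m$. Since $e_0=1$ and $o_0=0$, Lemma~\ref{lem-basic}(3) gives, for $n\ge1$,
\[
(e_0,\dots,e_{2n})\preceq(1,xo_0,\dots,xo_{2n-1}),\qquad
(o_0,\dots,o_{2n-1})\preceq(e_0,\dots,e_{2n-2}).
\]
Hence the lists $\bb_n=(e_0,\dots,e_{2n})$ form a TP ladder.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-three}]
Under (c), the zeros of $q$ are real and nonnegative, so $c_nq$ factors as in Proposition~\ref{prop-three}. This gives (a), and Theorem~\ref{thm-main} shows that (a) implies (b).

Assume (b). The entries of $A$ are nonnegative, so $a_{n,0},a_{n,n}>0$. The zeros of each $p_n$ are real by \cite{ASW}, hence negative, and $q$ does not vanish at them. A common zero of two consecutive row polynomials would therefore be a zero of all earlier ones, including $p_0$. So consecutive row polynomials are coprime.

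Write $q=q_0+q_1x+q_2x^2$. Let $m\ge1$ and $n=m+2$, and consider
\[
\ff=(p_{n-1},\,p_n,\,xp_{n-1},\,xp_n,\,\dots,\,x^mp_n,\,x^{m+1}p_{n-1}).
\]
Obtain $\bg$ from $\ff$ by replacing $x^kp_{n-1}$ with $x^{k-1}p_{n+1}$ for $1\le k\le m$. Both lists come from chains, so both are TP. The entries of $\ff$ are linearly independent, because $p_{n-1}$ and $p_n$ are coprime and $m+1<n$. Thus $\ff$ has a positive maximal minor.

By the recurrence, $\bg=W\ff$ with $\det W=c_n^mD_m$. Here $D_m$ is the tridiagonal determinant of order $m$ with diagonal $-q_1$ and off-diagonals $-q_0$ and $-q_2$. It follows that $D_m\ge0$ for all $m$.

If $q$ had nonreal zeros, then $-q_1=2\sqrt{q_0q_2}\cos\phi$ with $0<\phi<\pi$, and
\[
D_m=(q_0q_2)^{m/2}\,\frac{\sin(m+1)\phi}{\sin\phi}
\]
would be negative for some $m$. This proves (c).
\end{proof}

\begin{cor}
Let $P_n$ be the orthogonal polynomials of a finite positive measure with infinite support in $[0,1]$, normalized by $P_n(0)=1$. Define $A$ by the Bernstein expansions
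\[
P_n(t)=\sum_{k=0}^n(-1)^ka_{n,k}\,t^k(1-t)^{n-k}.
\]
Then $A$ is chain-TP. In particular, $A$ and $\rev A$ are TP.
\end{cor}

\begin{proof}
The zeros of $P_n$ lie in $(0,1)$, so $a_{n,0}=1$ and $a_{n,n}=(-1)^nP_n(1)>0$. We have $P_{n+1}=(\lambda_n+\mu_nt)P_n-c_nP_{n-1}$ with $c_n>0$. Since $p_n(x)=(1-x)^nP_n\bigl(x/(x-1)\bigr)$, Theorem~\ref{thm-three} applies with $q=(1-x)^2$.
\end{proof}

\begin{exa}
For $\kappa>0$, let $p_n=\sum_jC_j\binom n{2j}(\kappa x)^j(1+x)^{n-2j}$, where $C_j$ is the Catalan number. These weighted Motzkin polynomials satisfy the standard recurrence
\[
(n+3)p_{n+1}=(2n+3)(1+x)p_n-n\bigl((1+x)^2-4\kappa x\bigr)p_{n-1}.
\]
By Theorem~\ref{thm-three}, their triangle is chain-TP if and only if $\kappa\ge1$. The values $\kappa=1$ and $\kappa=2$ give the Narayana and Boolean-Narayana triangles, whose ordinary total positivity was proved in \cite{WY} and \cite{CT}.
\end{exa}

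\section{Hypergeometric triangles}

In the ladders used so far, $\bb_{n-1}$ is a sublist of $\bb_n$. The next family uses the second relation in \eqref{eq-ladder} in its general form. Write $(\alpha)_k=\alpha(\alpha+1)\cdots(\alpha+k-1)$.

\begin{thm}\label{thm-hyper}
For any two finite families of positive numbers $\alpha_s$ and $\beta_t$, the triangle
\[
a_{n,k}=\binom nk\frac{1}{\prod_s(\alpha_s)_k\prod_t(\beta_t)_{n-k}}
\]
has a TP ladder, and hence is chain-TP.
\end{thm}

\begin{proof}
Write $a_{n,k}=\binom nk\mu_{n,k}$ and $P_n=\bigl[\binom lk\bigr]_{l,k=0}^n$. Let $\bb_n$ be the list with coefficient matrix $B_n=P_n\diag(\mu_{n,0},\dots,\mu_{n,n})$. Its last entry is $p_n$, and $\bb_0=(1)$.

Fix $n\ge1$. We have $P_n=J(1\oplus P_{n-1})$, where $J$ is the lower triangular matrix of ones, which is TP by Lemma~\ref{lem-basic}(3). For a sequence $\nu_0,\dots,\nu_{n-1}$, consider the Hausdorff matrix $H(\nu)=P_{n-1}\diag(\nu)P_{n-1}^{-1}$. Then
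\[
B_n=J\bigl(\mu_{n,0}\oplus H(\sigma)\bigr)(1\oplus B_{n-1}),\qquad
[\,B_{n-1}\ \ 0\,]=[\,H(\rho)\ \ 0\,]\,B_n,
\]
where
\[
\sigma_k=\frac{\mu_{n,k+1}}{\mu_{n-1,k}}=\prod_s\frac1{\alpha_s+k},\qquad
\rho_k=\frac{\mu_{n-1,k}}{\mu_{n,k}}=\prod_t(\beta_t+n-1-k).
\]
Let $K=H(0,1,\dots,n-1)$. The identity $k\binom lk=l\binom lk-l\binom{l-1}k$ shows that $K$ is lower bidiagonal, with $K_{l,l}=l$ and $K_{l,l-1}=-l$. Therefore
\[
H(\sigma)=\prod_s(\alpha_sI+K)^{-1},\qquad H(\rho)=\prod_t\bigl((\beta_t+n-1)I-K\bigr)
\]
are TP by Lemma~\ref{lem-basic}. This proves \eqref{eq-ladder}.
\end{proof}

\begin{cor}
The triangles $\bigl[\binom nk^d\bigr]$ and the $d$-Hoggatt triangles are chain-TP for every integer $d\ge1$.
\end{cor}

\begin{proof}
Up to row factors, they arise by taking both families equal to $(1,\dots,1)$, of length $d-1$, or to $(2,3,\dots,d)$. Apply Lemma~\ref{lem-sym}.
\end{proof}

The ordinary total positivity of the Hoggatt triangles is due to Mao and Shi \cite{MS}, who also survey the earlier results on their zeros.

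\section{Generalized Eulerian triangles}

We begin with a necessary condition for a triangle to be chain-TP.

\begin{prop}\label{prop-cm}
Let $A$ be a real chain-TP triangle with no zero row. Let $X$ be a positive, smooth, strictly decreasing function on an open interval $I\subset(0,\infty)$. Suppose that there are $\kappa_n>0$ with
\[
\lim_{n\to\infty}\frac{\kappa_n\,p_n(X(t))}{p_{n+1}(X(t))}=t\qquad(t\in I).
\]
Then $X$ is completely monotone, that is, $(-1)^mX^{(m)}\ge0$ on $I$ for all $m\ge0$.
\end{prop}

\begin{proof}
Take $t_0>\dots>t_{m+1}$ in $I$ and put $x_l=X(t_l)$, so that $0<x_0<\dots<x_{m+1}$. The list $(p_n,\dots,p_{n+m},xp_{n+m})$ comes from a chain, and the Vandermonde matrix $[x_l^k]$ is TP. Hence the matrix of values of the list at $x_0,\dots,x_{m+1}$ has a nonnegative determinant.

Divide column $l$ by $p_{n+m}(x_l)$, rescale the rows by products of the $\kappa$'s, and let $n\to\infty$. The limit has columns $(t_l^m,\dots,t_l,1,X(t_l))$. Its determinant is
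\[
(-1)^{m+1}X[t_0,\dots,t_{m+1}]\prod_{l<l'}(t_l-t_{l'}),
\]
where the brackets denote a divided difference. Letting the points coalesce gives $(-1)^{m+1}X^{(m+1)}\ge0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-Euler}]
(1) Column $k$ of $T=T(0,c,d,e)$ has generating function
\[
\frac{(cz)^k}{\prod_{j=0}^k\bigl(1-(e+jd)z\bigr)}.
\]
For a parameter $y$, let $E(y)$ be the lower triangular matrix with entries $y^{n-k}$. It is coefficientwise TP by Lemma~\ref{lem-basic}(3), and hence so is
\[
Q=E(e)\,\bigl(I_1\oplus E(d)\bigr)\bigl(I_2\oplus E(d)\bigr)\cdots(1\oplus cI).
\]
Acting on generating functions of columns, $Q$ sends $1$ to $1/(1-ez)$, and sends a series $F$ with $F(0)=0$ to $\frac c{1-ez}F\bigl(\frac z{1-dz}\bigr)$. Substitution gives $T=Q(1\oplus T)$, so Corollary~\ref{cor-Q} applies. The reversal of $T(a,c,0,e)$ is $T(0,e,a,c)$, so Lemma~\ref{lem-sym} gives the other case.

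(2) By (1), it remains to show that the triangle is not chain-TP when $a,d>0$. Suppose that it is. Dividing $T(n,k)$ by $a^kd^{n-k}$, we may assume that $a=d=1$. Put $s=c+e$. By \eqref{eq-T},
\[
p_n=\bigl(e+(c+n-1)x\bigr)p_{n-1}+x(1-x)p_{n-1}',
\]
and induction gives, for $0<x<1$,
\[
p_n(x)=(1-x)^{n+s}y_n,\qquad y_n=\sum_{k\ge0}\frac{(s)_k}{k!}(k+e)^nx^k .
\]
With $\tau=\log(1/x)$ we have
\[
\sum_{n\ge0}y_n\frac{z^n}{n!}=\frac{\exp(ez)}{(1-x\exp z)^{s}}=\frac{G(z)}{(1-z/\tau)^{s}},
\]
where $G$ is analytic in $|z|<\sqrt{\tau^2+4\pi^2}$ and $G(\tau)>0$. Darboux's method \cite[Chapter VI]{FS} gives $y_n/n!\sim G(\tau)n^{s-1}\tau^{-n}/\Gamma(s)$. Thus
\[
\lim_{n\to\infty}\frac{(n+1)p_n(x)}{p_{n+1}(x)}=\frac{\log(1/x)}{1-x}=\int_0^1\frac{du}{1-u(1-x)}=:t(x).
\]
The function $t$ has a negative derivative and maps $(0,1)$ onto $(1,\infty)$. By Proposition~\ref{prop-cm}, its inverse $X$ is completely monotone. Bernstein's theorem \cite[Chapter IV]{Wid} provides a nonnegative measure $\nu$ with
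\[
X(t)=\int_{[0,\infty)}\exp(-ut)\,d\nu(u)\qquad(t>1).
\]

On the other hand, $X=\exp(-t+tX)$. Also $tX\to0$ as $t\to\infty$, because $x\,t(x)\to0$ as $x\to0$. Consequently
\[
\exp(t)X(t)\to1,\qquad \exp(2t)\bigl(X(t)-\exp(-t)\bigr)\sim t .
\]
The first limit forces $\nu([0,1))=0$ and $\nu(\{1\})=1$. The second then reads
\[
\int_{(1,\infty)}\exp\bigl((2-u)t\bigr)\,d\nu(u)\sim t .
\]
This integral grows at least exponentially if $\nu((1,2))>0$, and is nonincreasing otherwise. Either case is a contradiction.
\end{proof}

\end{document}
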